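\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE Non-supersymmetric D1-D5-KK solitons\\[2mm] for arbitrary moduli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that Type IIB supergravity on a six-torus has smooth non-supersymmetric solitons with Kaluza-Klein monopole charge for all non-zero D1 and D5 charges and all values of the moduli of the four-dimensional STU model. They are asymptotically flat in four dimensions and have neither horizons nor closed timelike curves. For each integer $n\ge2$ the family has seven continuous parameters, and it contains the four-parameter family of Giusto, Ross and Saxena. At fixed D1, D5 and monopole charges and fixed moduli it gives a tower labelled by four integers. When the circle wrapped by the branes is large, the solitons have an everywhere timelike Killing vector in ten dimensions. For the Giusto-Ross-Saxena solitons we find the exact threshold for a ten-dimensional ergoregion, and prove that a massless scalar has exponentially growing modes precisely beyond it.
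\end{abstract}

\section{Introduction}

Some states of the brane systems which form black holes are described by smooth horizonless solutions of supergravity. Without supersymmetry, two basic questions about such solutions are hard to answer. One is whether a smooth geometry exists when the charges and the asymptotic vacuum are prescribed. The other is whether it is stable. We study both questions for the system of D1 branes, D5 branes and a Kaluza-Klein (KK) monopole.

Non-supersymmetric D1-D5 solitons in five dimensions were found in \cite{jmart}. Giusto, Ross and Saxena (GRS) \cite{grs} obtained four-dimensional counterparts, extending the supersymmetric solutions of \cite{bk}. For each integer $n\ge2$, the GRS solitons have four continuous parameters. The natural boundary data consist of seven numbers: the D1 and D5 charges, the three moduli of the asymptotic two-torus, and two axions. The GRS solitons therefore cover only a locus of codimension three. Momentum was added in \cite{ar} by the spectral flow of \cite{bbw}. This is a coordinate transformation, so it gives no new six-dimensional geometry. Banerjee, Chowdhury, Vercnocke and Virmani \cite{bcvv} reduced the GRS solitons to smooth five-dimensional solutions. They expected a general solution with four integer parameters, one for $SU(2)$ spectral flow and three for $U(1)$ spectral flows.

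Other smooth solutions with a non-extremal bolt include the running bolts \cite{bgrw}, the solitons of \cite{ccbm,ch}, the multi-bubble solutions of \cite{bbkt} and the rotating topological stars \cite{bdmr,hps}. Some of these may coincide with special members of our family after reduction to five dimensions. To our knowledge, existence for arbitrary charges and moduli has not been shown before.

The solitons of \cite{jmart} suffer from an ergoregion instability \cite{friedman,cdhm}, which also occurs for modes with KK charge \cite{bbrs}. The stars of \cite{bdmr}, on the other hand, have no growing scalar modes \cite{gg}. GRS showed that their four-dimensional metric has no ergoregion. They left open both the ten-dimensional ergoregion and stability.

In section \ref{local} we write the $O(4,4)$ transforms of the Kerr-bolt instanton in terms of four null vectors. Generating such local solutions is a standard technique \cite{maison,bcvv,cc,ch}. What is new is a form simple enough for the global problem to be solved. In sections \ref{smooth} and \ref{reg} we prove our main result.
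\begin{quote}\itshape
Choose an integer $n\ge2$, a flat two-torus with a basis of its lattice, non-zero D1 and D5 charges, and real values of the two axions. Then there is a smooth, stably causal, non-supersymmetric soliton on $\R\times\R^2\times S^3\times T^4$ with these data, which is asymptotically flat in four dimensions.
\end{quote}
The second basis vector is the fibre of the KK monopole. Changing the first basis vector, or shifting the axions by their periods, leaves the vacuum unchanged. We therefore obtain a four-integer tower in every vacuum, as the counting of \cite{bcvv} suggests.

In section \ref{props} we show that each soliton in the tower has an everywhere timelike Killing vector once the D1-D5 circle is large enough. Scalar waves then have bounded energy, whatever their KK momentum. For the GRS solitons the answer is complete: growing scalar modes exist if and only if the explicit quantity $v_*$ in \eqref{vstar} exceeds one. Both cases occur for every $n\ge2$. Thus the absence of a four-dimensional ergoregion does not ensure stability.

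Several questions remain. We do not prove that the soliton with given data is unique, and we do not derive the map from the four integers to CFT states. Outside the GRS family we have sufficient conditions for scalar stability and for instability, but no exact threshold. Perturbations of the six-dimensional metric, dilaton and two-form are not treated.

\section{The local solution}\label{local}

\subsection{Reduction to three dimensions}

We use the truncation of Type IIB on $T^4$ with six-dimensional Lagrangian
\begin{equation}
R-(\partial\Phi)^2-\tfrac1{12}e^{2\Phi}F^2,\qquad F=dC,\qquad e^{2\Phi}{*F}=d\tilde C .
\end{equation}
The ten-dimensional string metric is $ds^2+e^{\Phi}ds^2_{T^4}$. We set $\Phi=0$ at infinity by rescaling $C$. For fields independent of $x^a=(t,y,z)$, put $Dx^a=dx^a+\omega^a$ and
\begin{align}
ds^2&=g_{ab}Dx^aDx^b+\tau^{-1}ds_3^2,\qquad \tau=-\det g_{ab},\\
F&=\tfrac12 dC_{ab}\wedge Dx^a\wedge Dx^b+e^{-2\Phi}*\bigl(\tfrac12 d\tilde C_{ab}\wedge Dx^a\wedge Dx^b\bigr).\label{F}
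\end{align}
The field equations are known to reduce to an $O(4,4)$ sigma model \cite{cjlp,gs}. We use a representation adapted to the three-torus, like that of \cite{cg} for the self-dual truncation.

Let $\R^{2,2}=\R^{1,2}\oplus\R o$, where $\R^{1,2}$ has metric $\eta=-dt^2+dy^2+dz^2$ and $o\cdot o=-1$. On pairs $X=(X_L,X_R)$ of vectors in $\R^{2,2}$ define
\begin{equation}
\langle X,X\rangle=\tfrac12(X_L^2-X_R^2),\qquad \cM_\infty(X,X)=\tfrac12(X_L^2+X_R^2).
\end{equation}
The scalars form an operator $M$ which preserves $\langle\,,\rangle$ and for which $\cM(X,X')=\cM_\infty(X,MX')$ is symmetric. With $J=M^{-1}dM$, the equations are
\begin{equation}\label{eom}
d{*_3J}=0,\qquad R^{(3)}_{ij}=\tfrac18\tr J_iJ_j .
\end{equation}

Identify the Killing vector $\xi=\xi^a\partial_a$ with the pair $(\xi,\xi)$. These pairs span a three-plane $\cN$ on which $\langle\,,\rangle$ vanishes. Let $o_\pm=(o,\pm o)$, and let $A_\pm$ be the $\cM$-orthogonal projection of $o_\pm$ onto $\cN$. For a suitable orientation, the six-dimensional fields are
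\begin{equation}\label{dict}
\begin{gathered}
g_{ab}/\tau=\cM(\partial_a,\partial_b),\qquad e^{\mp2\Phi}=-\cM(o_\pm-A_\pm,o_\pm-A_\pm),\\
C_{ab}=\epsilon_{abc}A_+^c,\qquad \tilde C_{ab}=\epsilon_{abc}A_-^c,\qquad
d\omega^a=-\tfrac12\epsilon^{abc}\langle\partial_b,*_3J\,\partial_c\rangle ,
\end{gathered}
\end{equation}
where $\epsilon_{tyz}=\epsilon^{tyz}=1$. In these variables $\frac18\tr J^2$ is the usual reduced kinetic term,
\begin{multline}
\tfrac14\tr(g^{-1}dg)^2+\tfrac14(d\ln\tau)^2+d\Phi^2-\tfrac{\tau}{2}g_{ab}\,{*_3d\omega^a}\,{*_3d\omega^b}\\
-\tfrac1{2\tau}g_{ab}\bigl(e^{2\Phi}dA_+^adA_+^b+e^{-2\Phi}dA_-^adA_-^b\bigr).
\end{multline}

\subsection{A solution built from four null vectors}

We take the three-dimensional base of the Kerr-bolt instanton, as in \cite{grs}:
\begin{equation}
ds_3^2=f^2\Bigl(\frac{d\rho^2}{\Delta}+\frac{d\zeta^2}{\Gamma}\Bigr)+\frac{\Delta\Gamma}{b^2}d\phi^2,
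\qquad \Delta=\rho^2-\rho_0^2,\quad \Gamma=b^2-\zeta^2 .
\end{equation}
Here $\zeta=b\cos\theta$, $b^2=\rho_0^2+m^2$ and
\begin{equation}
f^2=\Delta+\Gamma=\rho_+\rho_-+m^2,\qquad \rho_\pm=\rho\pm\zeta .
\end{equation}
The Ricci tensor of this metric is $-2m^2d\rho_+d\rho_-/f^4$.

Choose $u_\pm,v_\pm\in\R^{2,2}$ with
\begin{equation}\label{null}
u_\pm^2=v_\pm^2=0,\qquad u_+\cdot u_-=-v_+\cdot v_-=m>0,
\end{equation}
and define $E_\pm X=\bigl((v_\pm\cdot X_R)u_\pm,\,(u_\pm\cdot X_L)v_\pm\bigr)$. These operators are antisymmetric for $\langle\,,\rangle$ and symmetric for $\cM_\infty$. They obey $E_\pm^2=0$, $E_\pm E_\mp E_\pm=-m^2E_\pm$ and $\tr E_+E_-=-2m^2$. With $Z=E_+/\rho_-+E_-/\rho_+$, set
\begin{equation}\label{M}
M=\frac{1+Z}{1-Z}=1+\frac{2}{f^2}\bigl(\rho_+E_++\rho_-E_-+\{E_+,E_-\}\bigr).
\end{equation}
The inverse is obtained by $E_\pm\to-E_\pm$, and so
\begin{multline}
J=-\frac2{f^4}\Bigl[E_+(m^2d\rho_++\rho_+^2d\rho_-)+E_-(m^2d\rho_-+\rho_-^2d\rho_+)\\
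+[E_+,E_-](\rho_+d\rho_--\rho_-d\rho_+)\Bigr].
\end{multline}
This gives $\frac18\tr J^2=-2m^2d\rho_+d\rho_-/f^4$. Using $*_3d\rho=\Delta\,d\zeta\wedge d\phi/b$ and $*_3d\zeta=-\Gamma\,d\rho\wedge d\phi/b$, we also find
\begin{equation}\label{starJ}
*_3J=d\left\{\frac{2}{bf^2}\Bigl[\Gamma\bigl(\rho(E_+-E_-)+[E_+,E_-]\bigr)-\Delta\zeta(E_++E_-)\Bigr]d\phi\right\}.
\end{equation}
Hence both equations \eqref{eom} hold.

The Noether charge is proportional to $E_++E_-$, and $(E_++E_-)^3=-m^2(E_++E_-)\ne0$. A supersymmetric stationary asymptotically flat solution has a nilpotent charge \cite{bns}. None of our solutions is therefore supersymmetric.

\subsection{The six-dimensional fields}

From now on we also regard $u_\pm$ and $v_\pm$ as the linear forms $u_\pm\cdot X_L$ and $v_\pm\cdot X_R$. Then $f^2\cM=f^2\cM_\infty+\cA+\cA^T$, where
\begin{equation}\label{A}
\cA=(u_+,\;v_-)\otimes\begin{pmatrix}\rho_+&-m\\ m&\rho_-\end{pmatrix}\begin{pmatrix}v_+\\u_-\end{pmatrix}.
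\end{equation}
The matrix in \eqref{A} has determinant $f^2$. Restricting to $\cN$, and writing $(u\times v)^a=\epsilon^{abc}u_bv_c$, define
\begin{gather}
N_{ab}=f^2\eta_{ab}+\cA_{ab}+\cA_{ba},\qquad L^a=\epsilon^{abc}\cA_{bc}=(\rho W+\zeta P+Y)^a,\\
P,\,W=u_+\times v_+\pm u_-\times v_-,\qquad Y=-m(u_+\times u_-+v_+\times v_-).
\end{gather}
Put $\Sigma^2=-\det N/f^2$. Then \eqref{dict} and \eqref{starJ} give $\tau=f^2/\Sigma$ and
\begin{align}
ds^2&=\frac{N_{ab}}{\Sigma}Dx^aDx^b+\Sigma\Bigl(\frac{d\rho^2}{\Delta}+\frac{d\zeta^2}{\Gamma}+\frac{\Delta\Gamma}{b^2f^2}d\phi^2\Bigr),\label{metric}\\
\omega&=\frac{\Delta\zeta P-\Gamma(\rho W+Y)}{bf^2}\,d\phi .
\end{align}
In these coordinates $\sqrt{-g}=\Sigma/b$.

To find the dilaton, let $Z_0$ be the upper right block of $Z$. On $\cN\oplus\R o_+$ the form $\cM$ is $(1+Z_0)(1-Z_0^TZ_0)^{-1}(1+Z_0^T)$. Its determinant is $H_5^2/f^4$, with
\begin{equation}
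H_5=(\rho_-+u_+\cdot v_+)(\rho_++u_-\cdot v_-)-(u_+\cdot v_-)(u_-\cdot v_+).
\end{equation}
By \eqref{dict} the same determinant is $e^{-2\Phi}\Sigma^2/f^4$. Repeating this with $o_-$ gives a function $H_1$, which is $H_5$ with the $o$ components of $v_\pm$ reversed. Thus
\begin{equation}
\Sigma^2=H_1H_5,\qquad e^{2\Phi}=H_1/H_5 .
\end{equation}

We will mostly work with the inverse metric. For a covector $k$ put
\begin{equation}
\Pi=bk_\phi+k(\rho W+Y),\qquad \Xi=bk_\phi-\zeta\,k(P).
\end{equation}
Then $b(k_\phi-k_a\omega^a_\phi)=(\Delta\Xi+\Gamma\Pi)/f^2$ and $\Pi-\Xi=k(L)$. It follows that
\begin{equation}\label{inv}
\Sigma\,g^{-1}(k,k)=\Delta k_\rho^2+\frac{\Pi^2}{\Delta}+\Gamma k_\zeta^2+\frac{\Xi^2}{\Gamma}+\mathcal R,
\qquad \mathcal R=-\frac{\adj N(k,k)+k(L)^2}{f^2},
\end{equation}
where $\adj$ is the adjugate matrix. The numerator of $\mathcal R$ equals $\adj(f^2\eta+2\cA)(k,k)$. Expanding it with \eqref{A}, we obtain
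\begin{equation}\label{R}
\mathcal R=(f^2+2\cA^a{}_a)\,k\cdot k-2\cA^{ab}k_ak_b-4\,k(u_+\times v_-)\,k(v_+\times u_-),
\end{equation}
with indices raised by $\eta$ and $k\cdot k=\eta^{ab}k_ak_b$. So $\mathcal R$ is $f^2\,k\cdot k$ plus an affine function of $(\rho,\zeta)$. In particular \eqref{inv} separates, as it does for the related black holes \cite{cc}.

\section{Finding the solitons}\label{smooth}

\subsection{Identifications}

We work in the region $\rho\ge\rho_0$, $|\zeta|\le b$. We call $\rho=\rho_0$ the bolt, $\zeta=\pm b$ the axes, and their intersections the corners. The function $f^2$ vanishes only at the corners. Fix an integer $n\ge2$ and set
\begin{equation}
b=n\rho_0,\qquad s=\frac1n=\cos2\vartheta,\qquad c=\frac mb=\sin2\vartheta,\qquad r=\rho-\rho_0 ,
\end{equation}
with $0<\vartheta<\pi/4$. The circles which shrink at $\rho=\rho_0$, $\zeta=b$ and $\zeta=-b$ are generated by
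\begin{equation}
K_0=n\partial_\phi+W+Y/\rho_0,\qquad K_1=\partial_\phi-P,\qquad K_2=\partial_\phi+P .
\end{equation}
We give each of them period $2\pi$. The identifications at fixed $\phi$ are then generated by $K_2-K_1=2P$ and by either of
\begin{equation}
\ell=K_0-nK_1,\qquad \ell'=K_0-nK_2=\ell-2nP .
\end{equation}
The vectors $\ell$ and $\ell'$ are the values of $L/\rho_0$ at the two corners.

It is useful to introduce forms adapted to the corners,
\begin{equation}
\begin{aligned}
U&=\cos\vartheta\,u_++\sin\vartheta\,v_-,&\qquad V&=\cos\vartheta\,v_+-\sin\vartheta\,u_-,\\
U'&=\cos\vartheta\,v_--\sin\vartheta\,u_+,& V'&=\cos\vartheta\,u_-+\sin\vartheta\,v_+ .
\end{aligned}
\end{equation}
In terms of these,
\begin{equation}\label{AUV}
\cA=(b+\zeta+sr)\,U\otimes V+(b-\zeta+sr)\,U'\otimes V'+cr\,(U\otimes V'-U'\otimes V).
\end{equation}
Hence $\ell=2n\,U\times V$ and $\ell'=2n\,U'\times V'$.

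The identifications must not shift $t$. We ensure this by requiring that, on the $(y,z)$ plane,
\begin{equation}\label{con1}
U=V=\bfe,\qquad e^{\chi}U'=e^{-\chi}V'=\bfe',
\end{equation}
for some covectors $\bfe,\bfe'$ and some number $\chi$. On $\cN$ we can then write $U-V=2h\,dt$ and $e^\chi U'-e^{-\chi}V'=2h'dt$, so that
\begin{equation}\label{ell}
\ell=4nh\;dt\times\bfe,\qquad \ell'=4nh'\;dt\times\bfe' .
\end{equation}
Our remaining conditions are the inequalities
\begin{equation}\label{con2}
hh'\,\bfe\wedge\bfe'\neq0,\qquad |\lambda|<1,\quad\text{where }\lambda=\sqrt{n^2-1}\,\sinh\chi .
\end{equation}
The first makes the $K_i$ independent, so there are angles $\psi_i$ with $K_i=\partial/\partial\psi_i$ at fixed $t$. We show in section \ref{reg} that \emph{every solution obeying \eqref{con1} and \eqref{con2} is smooth and stably causal}.

At large $\rho$ we have $g_{ab}\to\eta_{ab}$ and $\omega\to P\cos\theta\,d\phi$, with $P^t=0$. The solution is therefore asymptotically flat in four dimensions. It has no NUT charge, and has unit KK monopole charge along the circle $2P$. This circle acts freely, so a quotient by $\mathbb Z_{N_K}$ gives a smooth solution with any monopole charge $N_K$. The four-dimensional mass and angular momentum are read off from $\det(\cM|_{yz})$ and $\omega^t$:
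\begin{equation}
G_4M_{\rm ADM}=\frac{|\bfe|^2+|\bfe'|^2+2\lambda\,\bfe\cdot\bfe'}{2n},\qquad G_4|J_\phi|=m\cosh\chi\,|\bfe\wedge\bfe'| .
\end{equation}

\subsection{Charges and moduli}

The asymptotic torus has lattice basis $2\pi(\ell,2P)$. Call its area $\mathsf A$. The functions $C_{yz}$ and $\tilde C_{yz}$ vanish at infinity. We write their values at the corner $\zeta=b$ as $\tan\alpha$ and $\tan\tilde\alpha$, and at the corner $\zeta=-b$ as $\tan\alpha'$ and $\tan\tilde\alpha'$. All four angles lie in $(-\pi/2,\pi/2)$.

Over the axis $\zeta=b$ the torus sweeps out a solid torus. Over the bolt it sweeps out an $S^3$ exactly $n$ times, since there $\ell=-nK_1$ and $2P=K_2-K_1$. Up to orientation, the fluxes of $F$ through the solid torus and through the sphere are
\begin{equation}\label{flux}
\mathsf A\tan\alpha,\qquad \frac{\mathsf A}{n}(\tan\alpha-\tan\alpha').
\end{equation}
The second is the D5 charge. The first is the period of $C$ on the asymptotic torus, in a gauge regular on the solid torus. Modulo the flux quantum it is a four-dimensional axion. The same expressions with tildes give the D1 charge and the other axion. Prescribing the data in our main result therefore means prescribing
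\begin{equation}\label{data}
\ell,\ \ell'\ \text{linearly independent},\qquad \alpha\neq\alpha',\qquad \tilde\alpha\ne\tilde\alpha' .
\end{equation}
Up to rotations of the $(y,z)$ plane these are seven numbers.

The angles are easily found from the null vectors. We will see in section \ref{matter} that $A_\pm$ are continuous at the corners. At the first corner $f^2\cM=2b(U\otimes V+V\otimes U)$, and $U,V$ are independent on $\cN$. The definition of $A_\pm$ thus forces both $U$ and $V$ to annihilate $o_\pm-A_\pm$. Taking the difference gives
\begin{equation}\label{angles}
\tan\alpha=\frac{(U-V)(o_+)}{2h},\qquad \tan\tilde\alpha=\frac{(U-V)(o_-)}{2h}.
\end{equation}
At the second corner the same holds with $e^\chi U'-e^{-\chi}V'$ and $h'$.

\subsection{Solving for the parameters}\label{solve}

We now show that all data \eqref{data} are attained. Define
\begin{equation}
\mathsf C=\cos(\alpha-\alpha')\cos(\tilde\alpha-\tilde\alpha'),\qquad
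\mathsf S=-\sin(\alpha-\alpha')\sin(\tilde\alpha-\tilde\alpha')\ne0 .
\end{equation}
The reflection $(y,z,\phi)\to-(y,z,\phi)$ preserves the identifications and $C_{yz}$. It reverses the orientation, and hence $\tilde C_{yz}$. We may therefore assume $\mathsf S>0$.

The left and right parts of $U-V$ and of $e^\chi U'-e^{-\chi}V'$ are
\begin{equation}
\begin{aligned}
a_L&=\cos\vartheta\,u_++\sin\vartheta\,u_-,&\qquad a_L'&=-e^{\chi}\sin\vartheta\,u_+-e^{-\chi}\cos\vartheta\,u_-,\\
a_R&=\sin\vartheta\,v_--\cos\vartheta\,v_+,& a_R'&=e^{\chi}\cos\vartheta\,v_--e^{-\chi}\sin\vartheta\,v_+ .
\end{aligned}
\end{equation}
Let $d_\pm=s\cosh\chi\pm\sinh\chi$. Since $d_+d_-=s^2(1-\lambda^2)$, these relations can be inverted when $|\lambda|<1$:
\begin{equation}\label{invert}
\begin{aligned}
d_-u_+&=e^{-\chi}\cos\vartheta\,a_L+\sin\vartheta\,a_L',&\qquad d_-u_-&=-e^{\chi}\sin\vartheta\,a_L-\cos\vartheta\,a_L',\\
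d_+v_+&=\sin\vartheta\,a_R'-e^{\chi}\cos\vartheta\,a_R,& d_+v_-&=\cos\vartheta\,a_R'-e^{-\chi}\sin\vartheta\,a_R .
\end{aligned}
\end{equation}
The conditions \eqref{null} are then equivalent to
\begin{equation}\label{gram}
\begin{gathered}
a_L^2=a_L'^2=a_R^2=a_R'^2=mc,\\
a_L\cdot a_L'=-m(\cosh\chi-s\sinh\chi),\qquad a_R\cdot a_R'=m(\cosh\chi+s\sinh\chi).
\end{gathered}
\end{equation}
Condition \eqref{con1} says that the $(y,z)$ parts of $a_L,a_R,a_L',a_R'$ are $\bff,-\bff,-\bff',\bff'$, where
\begin{equation}
\bff=s(\bfe+\lambda\bfe'),\qquad \bff'=s(\lambda\bfe+\bfe').
\end{equation}
For the $(t,o)$ components we take
\begin{equation}\label{to}
a_{L,R}:\ w\bigl(\cos(\alpha\pm\tilde\alpha),\,\sin(\alpha\pm\tilde\alpha)\bigr),\qquad
a'_{L,R}:\ w'\bigl(\cos(\alpha'\pm\tilde\alpha'),\,\sin(\alpha'\pm\tilde\alpha')\bigr),
\end{equation}
with $w,w'>0$. This satisfies \eqref{angles}, with $h=w\cos\alpha\cos\tilde\alpha>0$ and $h'=w'\cos\alpha'\cos\tilde\alpha'>0$. By \eqref{ell}, the data now fix the directions of $\bfe$ and $\bfe'$, which make an angle $\gamma\in(0,\pi)$. They also fix the products
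\begin{equation}\label{mu}
w|\bfe|=\mu\equiv\frac{|\ell|}{4n\cos\alpha\cos\tilde\alpha},\qquad
w'|\bfe'|=\mu'\equiv\frac{|\ell'|}{4n\cos\alpha'\cos\tilde\alpha'} .
\end{equation}

It remains to solve \eqref{gram}, which has become
\begin{equation}\label{four}
\begin{gathered}
m\cosh\chi=ww'\mathsf S,\\
|\bff|^2=w^2+mc,\qquad |\bff'|^2=w'^2+mc,\qquad \bff\cdot\bff'=-ww'\mathsf C-ms\sinh\chi .
\end{gathered}
\end{equation}
The first equation defines $m>0$, and with it $b$ and $\rho_0$. For the others put
\begin{equation}
\frac{|\bfe|}{|\bfe'|}=e^{\sigma},\qquad \frac w{w'}=e^{\sigma_0-\sigma},\qquad \sigma_0=\ln\frac{\mu}{\mu'},\qquad
\kappa=\frac{ww'}{s^2|\bfe||\bfe'|}.
\end{equation}
Any real $\sigma$ and any $\kappa>0$ determine $w,w',|\bfe|,|\bfe'|$ through \eqref{mu}. Since $\bff\pm\bff'=s(1\pm\lambda)(\bfe\pm\bfe')$, the second line of \eqref{four} is equivalent to
\begin{equation}\label{three}
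(1\pm\lambda)^2=\kappa G_\pm,\qquad (1-\lambda^2)\sinh\sigma=\kappa\sinh(\sigma_0-\sigma),
\end{equation}
where
\begin{equation}
G_\pm(\lambda,\sigma)=\frac{\cosh(\sigma_0-\sigma)\mp\mathsf C+\mathsf S\,(c\mp s\sinh\chi)/\cosh\chi}{\cosh\sigma\pm\cos\gamma}.
\end{equation}
For $|\lambda|\le1$ we have $s|\sinh\chi|\le s^2/c<c$, because $n\ge2$. So $G_\pm$ are continuous and strictly positive there. Eliminating $\kappa$ leaves
\begin{equation}\label{two}
(1+\lambda)\sqrt{G_-}-(1-\lambda)\sqrt{G_+}=0,\qquad \sqrt{G_+G_-}\,\sinh\sigma-\sinh(\sigma_0-\sigma)=0 .
\end{equation}

Consider the rectangle in which $|\lambda|\le1$ and $\sigma$ lies between $0$ and $\sigma_0$. The first function in \eqref{two} is negative at $\lambda=-1$ and positive at $\lambda=1$. The second has opposite signs at $\sigma=0$ and $\sigma=\sigma_0$. By the Poincar\'e-Miranda theorem, which is the two-dimensional intermediate value theorem, they have a common zero. If $\sigma_0=0$ we take $\sigma=0$ and use the ordinary intermediate value theorem. In either case $|\lambda|<1$, and $\kappa=(1+\lambda)^2/G_+$ completes a solution of \eqref{three}.

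We have thus found null vectors which obey \eqref{con1} and \eqref{con2} and reproduce the data \eqref{data}. We may vary $n$, add any integer multiple of $2P$ to $\ell$, and add any number of quanta to either axion flux, without changing the moduli or the D1, D5 and monopole charges. This gives the four-integer tower.

\section{Verifying regularity}\label{reg}

In this section we assume only \eqref{null}, \eqref{con1} and \eqref{con2}.

\subsection{Closed timelike curves}

By \eqref{AUV}, the restriction of $N$ to the $(y,z)$ plane $\mathcal T$ is
\begin{equation}\label{NT}
N_{\mathcal T}=f^2(dy^2+dz^2)+2(b+\zeta)\,\bfe^2+2(b-\zeta)\,\bfe'^2+2sr\,(\bfe^2+2\lambda\,\bfe\,\bfe'+\bfe'^2).
\end{equation}
Every term is non-negative because $|\lambda|<1$. So $N_{\mathcal T}$ is positive definite away from the corners.

Let $T=-\Sigma\,g^{tt}$, as given by \eqref{inv}. For $k=dt$ we have $\Xi=0$ and $\Pi=k(L)=rW^t$. On the axes $f^2=\Delta$, so there
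\begin{equation}\label{Taxis}
T=\frac{\det N_{\mathcal T}}{\Delta}\ \ge\ \Delta+4b\min(|\bfe|^2,|\bfe'|^2).
\end{equation}
By \eqref{R}, $T$ is continuous on the whole region, and at fixed $\rho$ it is $-\zeta^2$ plus an affine function of $\zeta$. It is therefore concave in $\zeta$, and the lower bound in \eqref{Taxis} holds everywhere. Once we know that $\Sigma>0$, it follows that $t$ is a global time function. The spacetime is then stably causal, and has no closed timelike curves.

\subsection{Positivity of $\Sigma$}

Away from the corners $\cM$ is non-degenerate, so it has signature $(4,4)$, as at infinity. Write $\cM(X,X')=\langle X,IX'\rangle$. The operator $I=\mathrm{diag}(1,-1)M$ is an involution which preserves $\cM$. Moreover $\cM(\cN,I\cN)=\langle\cN,\cN\rangle=0$.

It follows from \eqref{NT} that $\mathcal T\oplus I\mathcal T$ is a positive definite four-plane for $\cM$. Its orthogonal complement is then negative definite. This complement contains the normal to $\mathcal T$ within $\cN$. Hence $N$ is Lorentzian and $\Sigma^2>0$.

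To reach a corner we move along the axis, where $\Sigma^2=-T\min_{\xi^t=1}N(\xi,\xi)$. At the first corner $N(\xi,\xi)=4bU(\xi)V(\xi)$, which takes the value $-4bh^2$ at some $\xi$ with $\xi^t=1$. The polynomial $\Sigma^2=H_1H_5$ is therefore at least $4bh^2T>0$ there. The second corner is the same. Thus $H_1$ and $H_5$ never vanish, and so are positive, and $\Sigma$ and $\Phi$ are smooth functions of $(\rho,\zeta)$.

\subsection{The bolt and the corners}

Put $k_i=k(K_i)$. Then
\begin{equation}
\Pi=\rho_0k_0+r\,k(W),\qquad \Xi=\tfrac12\bigl[(b+\zeta)k_1+(b-\zeta)k_2\bigr].
\end{equation}
With $\rho=\rho_0\cosh2\bar r$ and $\zeta=b\cos2\bar\theta$, equation \eqref{inv} becomes
\begin{align}
\Sigma\,g^{-1}(k,k)={}&\frac14\Bigl(k_{\bar r}^2+\frac{k_0^2}{\sinh^2\bar r}\Bigr)
+\frac14\Bigl(k_{\bar\theta}^2+\frac{k_1^2}{\sin^2\bar\theta}+\frac{k_2^2}{\cos^2\bar\theta}\Bigr)\nonumber\\
&-\frac{k_0^2}{4\cosh^2\bar r}+\frac{2\rho_0k_0\,k(W)+r\,k(W)^2}{\rho+\rho_0}-k(P)^2+\mathcal R .
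\end{align}
The brackets in the first line are the inverse metrics of the hyperbolic plane and of the round $S^3$. The second line is a sum of products of Killing vectors with smooth coefficients. So $g^{-1}$ is a smooth tensor on $\R\times\R^2\times S^3$, including at the corners. It is non-degenerate, because the volume form is a constant multiple of $\Sigma$ times the product volume form. The metric is therefore smooth.

The unit normal to the slices of constant $t$ is tangent to the Killing orbits. A causal curve can thus move outwards in $\bar r$ from any point and reach infinity, and there is no horizon.

\subsection{Matter fields}\label{matter}

By Cramer's rule, each component of $A_\pm$ is a $3\times3$ minor of the polynomial matrix $f^2\cM$, divided by $\det N=-f^2\Sigma^2$. On the conic $f^2=0$ the form $\cA$ has rank one, so $f^2\cM$ has rank at most two. The minors are therefore divisible by the irreducible polynomial $f^2$. Hence $C_{ab}$ and $\tilde C_{ab}$ are polynomials divided by $\Sigma^2$, and are smooth.

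Let $\partial_a^\flat$ be the one-form dual to $\partial_a$. Then $Dx^a=g^{ab}\partial_b^\flat$, where $g^{ab}$ is the inverse of the $3\times3$ matrix $g_{ab}$. The first term in \eqref{F} is
\begin{equation}\label{Fterm}
-\frac1{2\tau}\,g_{ab}\,\epsilon^{bcd}\,dA_+^a\wedge\partial_c^\flat\wedge\partial_d^\flat .
\end{equation}
This is smooth wherever $\tau\neq0$, that is, away from the corners.

Let $\varrho$ be the distance from the first corner, and use a basis of $\cN$ which contains $\ell$. Then $\tau$ is of order $\varrho^2$, while $dA_\pm=O(\varrho)$, $\ell^\flat=O(\varrho)$ and $g(\ell,\partial_a)=O(\varrho^2)$. One of the indices $b,c,d$ in \eqref{Fterm} refers to $\ell$, so \eqref{Fterm} is bounded. The same applies to the second term in \eqref{F}, and to the second corner.

The corners have codimension four, so the bounded form $F$ satisfies $dF=0=d(e^{2\Phi}{*F})$ across them as a distribution. These equations imply a wave equation for $F$ with smooth coefficients. Near each corner $F$ is invariant under a Killing vector which is timelike there, and on invariant forms the wave equation is elliptic. Hence $F$ is smooth. This completes the proof of the main result.

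\section{Properties of the solitons}\label{props}

\subsection{The GRS solitons}

The solitons of \cite{grs} have parameters $\rho_0>0$, $p>(n^2-1)\rho_0$ and $\delta_1,\delta_5>0$, with
\begin{equation}\label{grspar}
q=\frac{(n^2-1)\rho_0(p+\rho_0)}{p-(n^2-1)\rho_0}.
\end{equation}
Let $\tan\beta=m/q$ and $\delta_\pm=\delta_1\pm\delta_5$. Equation \eqref{grspar} is equivalent to $\beta+\arctan(m/p)=\frac\pi2-2\vartheta$. This implies
\begin{equation}
\begin{gathered}
(p+q)\sin^2(\vartheta+\beta)=p\cos^2\vartheta+q\sin^2\vartheta,\\
n(p+q)\bigl[\sin2(\vartheta+\beta)-\sin2\vartheta\bigr]=2m .
\end{gathered}
\end{equation}
The forms with the following $(t,y,z,o)$ components therefore satisfy \eqref{null}:
\begin{equation}
\begin{aligned}
u_+&=\sqrt n\,\bigl(\sqrt{p+q}\sin(\vartheta+\beta),\ \sqrt p\cos\vartheta,\ \sqrt q\sin\vartheta\cosh\delta_+,\ \sqrt q\sin\vartheta\sinh\delta_+\bigr),\\
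u_-&=-\sqrt n\,\bigl(\sqrt{p+q}\cos(\vartheta+\beta),\ \sqrt p\sin\vartheta,\ \sqrt q\cos\vartheta\cosh\delta_+,\ \sqrt q\cos\vartheta\sinh\delta_+\bigr),\\
v_+&=-\sqrt n\,\bigl(\sqrt{p+q}\sin(\vartheta+\beta),\ -\sqrt p\cos\vartheta,\ \sqrt q\sin\vartheta\cosh\delta_-,\ \sqrt q\sin\vartheta\sinh\delta_-\bigr),\\
v_-&=-\sqrt n\,\bigl(\sqrt{p+q}\cos(\vartheta+\beta),\ -\sqrt p\sin\vartheta,\ \sqrt q\cos\vartheta\cosh\delta_-,\ \sqrt q\cos\vartheta\sinh\delta_-\bigr).
\end{aligned}
\end{equation}
Write $\fc=\cosh\delta_1\cosh\delta_5$ and $\fs=\sinh\delta_1\sinh\delta_5$. On $\cN$ we then have
\begin{equation}\label{grsUV}
\begin{aligned}
U,\,V&=\sqrt n\,\bigl(\sqrt p\,dy+c\,\fs\sqrt q\,dz\pm\sqrt{p+q}\sin\beta\,dt\bigr),\\
U',\,V'&=-\sqrt n\,\bigl(\sqrt{p+q}\cos\beta\,dt+(\fc\mp s\,\fs)\sqrt q\,dz\bigr).
\end{aligned}
\end{equation}
Substitution in \eqref{AUV} and \eqref{metric} gives the solution of \cite{grs}, in the coordinates used there before $y$ is shifted by a multiple of $z$. In the notation of that paper, $N_{tt}=-G$, $N_{yy}=A$, $N_{tz}=\fc C$, $N_{yz}=-\fs AV_0$, $N_{zz}=D+\fs^2AV_0^2$, $\omega^a=(\fc\,\omega^0,\fs\,\kappa^1_0,\omega^1)$ and $H_i=\tilde H_i$. Condition \eqref{con1} holds with $\tanh\chi=s\,\fs/\fc<s$, which is equivalent to $|\lambda|<1$.

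\subsection{Ergoregion}

Consider the Killing vectors $\xi=\partial_t+\bfx$, with $\bfx$ in the $(y,z)$ plane. Writing $U$ for $U(\xi)$ and so on, we have
\begin{equation}\label{norm}
\Sigma\,g(\xi,\xi)=f^2(|\bfx|^2-1)+2(b+\zeta+sr)UV+2(b-\zeta+sr)U'V'+2cr(UV'-U'V).
\end{equation}
The vector is causal at both corners when $\bfx$ lies in the parallelogram
\begin{equation}
\mathcal P=\{UV\le0,\ U'V'\le0\}.
\end{equation}
Suppose that some point satisfies
\begin{equation}\label{crit}
\bfx\in\mathcal P,\qquad |\bfx|<1,\qquad UV'-U'V<0 .
\end{equation}
Then by \eqref{norm} any nearby interior point of $\mathcal P$ gives a Killing vector which is timelike everywhere, including at infinity. The associated conserved energy is positive for any test field obeying the dominant energy condition. For a solution of $\Box\Psi=0$ it is comparable to $\int|\partial\Psi|^2$ over a slice of constant $t$. This integral is therefore bounded for all time, with no restriction on the KK momenta.

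We now show that \emph{every soliton of section \ref{solve} satisfies \eqref{crit} when the $y$ circle is large enough}. Take $P\propto\partial_z$ and $\ell=R_y\partial_y+\ell^z\partial_z$. Let $\varepsilon=1/R_y\to0$, with $n$, $P$, $\ell^z$ and the four fluxes held fixed. We write $\asymp$ for quantities of the same order.

By \eqref{flux} the four angles are $O(\varepsilon)$. Also $\sigma_0=O(\varepsilon^2)$ and $1-\cos\gamma\asymp1-\mathsf C\asymp\mathsf S\asymp\varepsilon^2$. Hence $G_\pm\asymp\varepsilon^{\pm2}$ throughout the rectangle. Equations \eqref{three} and \eqref{mu} then give
\begin{equation}
1+\lambda\asymp\kappa\asymp d_+\asymp\varepsilon^2,\qquad w\asymp1,\qquad |\bfe|\asymp\varepsilon^{-1}.
\end{equation}
Up to errors $O(\varepsilon^2)$, we have $e^\chi=\tan\vartheta$, $d_-=2s/c$ and, from \eqref{four}, $|\bfe-\bfe'|=nw$. Moreover $|\bfe+\bfe'|\asymp\varepsilon^{-1}$ while $|\bfe|^2-|\bfe'|^2=O(1)$. So $\bfe+\bfe'$ and $\bfe-\bfe'$ become orthogonal.

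All four $t$ components in \eqref{to} equal $w+O(\varepsilon^2)$. From \eqref{invert} we obtain
\begin{equation}
v_{\pm t}=O(1),\qquad u_{+t}=nw\cos\vartheta+O(\varepsilon^2),\qquad u_{-t}=-nw\sin\vartheta+O(\varepsilon^2).
\end{equation}
Let $\bfx$ be the vertex $V=U'=0$ of $\mathcal P$. There $UV'-U'V=-4hh'e^\chi<0$. The vertex is fixed by $\bfe(\bfx)=-V_t$ and $\bfe'(\bfx)=-e^\chi U'_t$. Hence $(\bfe+\bfe')(\bfx)=O(1)$, and
\begin{equation}
\begin{aligned}
(\bfe-\bfe')(\bfx)&=a_{Rt}+(e^\chi\cos\vartheta-\sin\vartheta)\,v_{-t}+\sin\vartheta\,(u_{-t}-e^\chi u_{+t})\\
&=(2-n)w+O(\varepsilon^2).
\end{aligned}
\end{equation}
Therefore $|\bfx|\to1-2/n<1$, which proves \eqref{crit}.

\subsection{The threshold for the GRS solitons}

For the forms \eqref{grsUV}, the point of $\mathcal P$ closest to the origin is $(y_0,-z_0)$, where
\begin{equation}
z_0=\frac{\sqrt{p+q}\,\cos\beta}{\sqrt q\,(\fc+s\,\fs)},\qquad
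y_0=\frac{\bigl[c\,\fs\sqrt q\,z_0-\sqrt{p+q}\,\sin\beta\bigr]_+}{\sqrt p},
\end{equation}
and $[x]_+=\max(x,0)$. From \eqref{grspar},
\begin{equation}\label{ident}
\frac{q}{(p+q)\cos^2\beta}=\frac{n^2\rho_0}{p+\rho_0}=1-\frac{m^2}{q\rho_0}.
\end{equation}
The distance $v_*$ of $\mathcal P$ from the origin is therefore given by
\begin{equation}\label{vstar}
v_*^2=\frac{p+\rho_0}{\rho_0\,(n\fc+\fs)^2}\left\{1+\Bigl(1-\frac1{n^2}\Bigr)\frac{\bigl[\fs\,q-\rho_0(n\fc+\fs)\bigr]_+^2}{pq}\right\}.
\end{equation}
We will show that \emph{some $\partial_t+\bfx$ is timelike everywhere, including at infinity, if and only if $v_*<1$, and that $\Box\Psi=0$ has an exponentially growing mode of finite energy if and only if $v_*>1$.}\footnote{The formula printed in \cite{grs} for the norm of $\xi$ at $\rho=\rho_0$, $\theta=\pi$ lacks a factor $\sqrt{\rho_0/(p+\rho_0)}$ multiplying $\xi^z$. The norm used here follows from the metric functions of that paper.} Both regimes occur. In the near-core limit $\rho_0\to0$, with $p$ and the D1 and D5 charges fixed, $v_*\to1-2/n$. As $p\to\infty$ with the other parameters fixed, $v_*\to\infty$.

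At the closest point $V'=0$, $U'<0$ and $V<0$, so $UV'-U'V<0$. If $v_*<1$, then \eqref{crit} holds. If $v_*\ge1$, no $\xi$ is timelike at both corners and at infinity. This proves the first statement.

If $v_*\le1$, the closest point gives a Killing vector which is timelike for all $\rho>\rho_0$. A growing mode would have a strictly positive conserved energy which also grows exponentially. This is impossible.

Now let $v_*>1$. We first establish the following property:
\begin{equation}\label{star}
\text{at some point with $\rho=\rho_0$, $|\zeta|<b$, every causal $\partial_t+\bfx$ has $|\bfx|>1$.}
\end{equation}
The functions $UV$ and $U'V'$ are convex in $\bfx$, and their maximum is positive on the closed unit disc. By the minimax theorem some convex combination of them is positive on the disc, and by continuity we may take both weights non-zero. So there is a $\zeta\in(-b,b)$ for which
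\begin{equation}
N_0=2(b+\zeta)UV+2(b-\zeta)U'V'
\end{equation}
is positive on the disc. At this point of the bolt $N=\Gamma\eta+N_0$. The causal vectors form a convex set which misses the unit circle. We must show that this set lies outside the circle.

Put $b_\pm=2n(b\pm\zeta)$ and let $0\le\Gamma'\le\Gamma$. Since $1/b_++1/b_-=\rho_0/\Gamma$, we have $\Gamma'<\rho_0b_\pm$. Consider the vector
\begin{equation}
\xi^t=-\frac{\fc\sqrt q}{\sqrt{p+q}\,\cos\beta},\qquad \xi^y=-\frac{b_+c\,\fs\sqrt{pq}}{\Gamma'+b_+p},\qquad \xi^z=1 .
\end{equation}
On this vector the form $\Gamma'\eta+N_0$ takes the value
\begin{equation}
\fs^2q\left[\frac{c^2b_+\Gamma'}{\Gamma'+b_+p}-s^2b_-\right]+\Gamma'-\fc^2\left[\frac{q\,\Gamma'}{(p+q)\cos^2\beta}+\frac{b_+m^2}{q}\right].
\end{equation}
The first bracket is negative because $p>c^2\rho_0/s^2$. The second exceeds $\Gamma'$ by \eqref{ident}. The value is therefore negative.

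Rescale the vector to $\xi^t=1$. It can never lie on the unit circle, where the form is positive. It lies outside the disc at $\Gamma'=0$, and hence also at $\Gamma'=\Gamma$, where it is timelike. This proves \eqref{star}.

\subsection{Growing modes}

It remains to show that \eqref{star} implies an instability. The argument applies to any of our solitons. The mechanism is that of \cite{friedman,cdhm}: a trapped wave of negative norm tunnels to infinity.

\emph{A trapped null ray.} By \eqref{star} a line separates the causal vectors from the unit disc. So there is a covector
\begin{equation}
k=-\Omega\,dt+k_1d\psi_1+k_2d\psi_2
\end{equation}
which is timelike and past-directed at a point of the bolt, but timelike and future-directed at infinity. These conditions are open and invariant under positive rescaling, so we may take $k_1$ and $k_2$ to be non-zero integers. By \eqref{inv} and \eqref{R},
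\begin{equation}
\begin{gathered}
\Sigma\,g^{-1}(k,k)=\Delta\,Q(\rho)+\Theta(\zeta),\\
Q=k\cdot k+\frac{\text{const}}{\rho+\rho_0}+\frac{k(W)^2}{(\rho+\rho_0)^2},\qquad
\Theta=\frac{\Xi^2}{\Gamma}+\Gamma\,k\cdot k+(\text{affine in }\zeta).
\end{gathered}
\end{equation}
Since $k\cdot k<0$, we have $\Theta''>0$, and $\Theta\to+\infty$ as $\zeta\to\pm b$. So $\Theta$ has a unique minimum, which is non-degenerate. A causal $k$ on the bolt is past-directed exactly when $\partial_\Omega\Theta>0$.

Now increase $\Omega$. While $\min\Theta<0$, the covector remains past-directed at the minimum. For large $\Omega$, however, $\partial_\Omega\Theta=-2T\Omega+O(1)$ is negative everywhere. There is therefore a first value $\Omega_0$ at which $\min\Theta=0$. The minimum is at some $\zeta_0$, and $\Lambda_1\equiv\partial_\Omega\Theta(\zeta_0)>0$.

Let $Q_0$ denote $Q$ at $\Omega=\Omega_0$. It has at most one zero with $\rho+\rho_0>0$, and is negative beyond it. If $Q_0(\rho_0)\le0$, then $k$ would be causal along the whole line $\zeta=\zeta_0$, with opposite time orientations at its two ends. This is impossible, so
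\begin{equation}\label{Q0}
Q_0=|k\cdot k|\,\frac{(\rho_t-\rho)(\rho+\rho_s)}{(\rho+\rho_0)^2},\qquad \rho_t>\rho_0,\quad \rho_s\ge\rho_0 .
\end{equation}

\emph{Separation.} For a large integer $j$ take
\begin{equation}
\Psi=e^{ij(-\Omega t+k_1\psi_1+k_2\psi_2)}R(\rho)S(\zeta),\qquad \Omega=\Omega_0+\nu/j .
\end{equation}
These modes carry KK momentum, since $k(\ell)=-nk_1\ne0$. The wave equation becomes
\begin{equation}
-(\Gamma S')'+j^2\Theta S=\Lambda S,\qquad (\Delta R')'=(j^2\Delta Q+\Lambda)R .
\end{equation}
For real $\nu$ we apply the harmonic approximation at a unique non-degenerate minimum \cite{simon}. The lowest eigenvalue obeys $\Lambda/j\to\Lambda_0+\Lambda_1\nu$ with $\Lambda_0$ real, and the gap above it is of order $j$.

A change in $\nu$ perturbs the angular operator by a bounded function of size $O(j|\delta\nu|)$, because $\Xi$ does not depend on $\Omega$. Hence $\Lambda/j$ is holomorphic and bounded on a $j$-independent complex disc about any real $\nu$. By Vitali's theorem the limit above holds uniformly on a smaller disc.

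In the variable $x=jr$ the radial equation tends to
\begin{equation}\label{limit}
\frac{d}{dx}\Bigl(x\frac{dR}{dx}\Bigr)=\Bigl[Q_0(\rho_0)\,x+\frac{\Lambda_0+\Lambda_1\nu}{2\rho_0}\Bigr]R .
\end{equation}
At the real value $\nu_*$ defined by $\Lambda_0+\Lambda_1\nu_*=-2\rho_0\sqrt{Q_0(\rho_0)}$, this has the regular decaying solution $\exp(-\sqrt{Q_0(\rho_0)}\,x)$. The Wronskian of the regular and the decaying solutions of \eqref{limit} thus vanishes at $\nu_*$. The zero is isolated, since the problem is self-adjoint. We centre the disc on $\nu_*$.

\emph{The outgoing solution.} Fix small $\theta_0,\delta>0$. Consider the rays $\rho_1+e^{i\theta_0}[0,\infty)$, where $\rho_1>\rho_0$ and $|\rho_1-\rho_t|\ge\delta$. By \eqref{Q0}, the argument of $e^{2i\theta_0}Q_0$ on these rays lies in $[\theta_0-\pi,2\theta_0]$. So $\operatorname{Re}\int\sqrt{Q_0}\,d\rho$ increases along them.

The function $\sqrt\Delta\,R$ solves a Schr\"odinger equation with potential
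\begin{equation}
j^2Q+\frac{\Lambda}{\Delta}-\frac{\rho_0^2}{\Delta^2}=j^2Q_0\Bigl[1+O\Bigl(\frac1j+\frac1{j|r|}\Bigr)\Bigr].
\end{equation}
The Liouville-Green theorem for such progressive paths \cite[ch.~6, \S11]{olver} therefore applies. The solution $R_{\rm out}$ which decays along the rays obeys
\begin{equation}\label{LG}
\frac{R_{\rm out}'}{R_{\rm out}}=-j\sqrt{Q_0}\,\Bigl[1+O\Bigl(\frac1j+\frac1{jr}\Bigr)\Bigr]
\end{equation}
at all real points with $|\rho-\rho_t|\ge\delta$ and $jr\ge x_1$, for a large fixed $x_1$. The estimate is uniform in $\nu$, and $\sqrt{Q_0}=-i\sqrt{|Q_0|}$ for $\rho>\rho_t$.

Normalise $R_{\rm out}=1$ at $x=x_1$. It is then holomorphic in $\nu$, and by \eqref{LG} it decreases exponentially in $x$. Every subsequential limit as $j\to\infty$ is thus the decaying solution of \eqref{limit}, so $R_{\rm out}$ converges to that solution. The solution regular at $\rho_0$ converges to the regular solution of \eqref{limit}. By Hurwitz's theorem the Wronskian of the two vanishes at some $\nu_j\to\nu_*$, for all large $j$.

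\emph{The sign of $\im\nu_j$.} At $\nu=\nu_j$ the radial equation gives
\begin{equation}\label{fluxid}
\im\bigl(\Delta\bar RR'\bigr)\Big|_{\rho_t+\delta}
=j\,\im\nu_j\int_{\rho_0}^{\rho_t+\delta}\bigl[\Lambda_1+o(1)+O(r)\bigr]\,|R|^2\,d\rho .
\end{equation}
Here we used that $Q$ and $\Lambda$ are real for real $\nu$. The left side is positive by \eqref{LG}.

Also by \eqref{LG}, $R$ and $R'/j$ are $O(e^{-\text{const}\cdot j})$ at $\rho_t-\delta$, with a positive constant independent of small $\delta$. By Gronwall's inequality they grow by at most $e^{O(j\delta)}$ between $\rho_t-\delta$ and $\rho_t+\delta$. For small $\delta$ the integral in \eqref{fluxid} is therefore dominated by $r=O(1/j)$, and is positive.

Hence $\im\nu_j>0$. The outgoing solution then decays exponentially as $\rho\to\infty$ along the real axis. For every large $j$ we have obtained a smooth solution of finite energy which grows like $e^{t\,\im\nu_j}$. This completes the proof of the criterion \eqref{vstar}.

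\end{document}
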